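# The degree of the scattering amplitude map of every stable curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tevelev proved that the scattering amplitude map $\operatorname{Pic}^{g+1}C\dashrightarrow M_{0,g+3}$ has degree $2^g$ for a general pointed curve of genus $g$. We classify all stable curves and multidegrees that are MHV in his sense, and compute the degree in every case. It is a power of two times a number of orientations of the dual graph. This follows from an exact count of maps from an arbitrary nodal curve to $\mathbb P^r$, valid above a sharp degree threshold. For general smooth curves we also give a closed formula in all degrees and for arbitrary linear incidence conditions in $\mathbb P^r$.

## 1. Introduction

We work over $\mathbb C$. Let $C$ be a connected projective nodal curve of arithmetic genus $g$, with distinct smooth marked points $p_1,\dots,p_n$. Let $G$ be its dual graph, with edge set $E$. For a vertex $v$, let $C_v$ be the normalization of the corresponding component, $g_v$ its genus, and $n_v$ its number of marked points. Put $\tilde g=\sum g_v$.

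Fix a multidegree $\vec d=(d_v)$ of total degree $d$. A *subcurve* is a nonempty union of components. For a connected subcurve $Y$, we write $g_Y,d_Y,n_Y$ for its arithmetic genus, degree and number of marked points.

Suppose that $C$ is stable, $n=g+3$ and $d=g+1$. Tevelev [Te] calls $(C,\vec d)$ an *MHV curve* if two conditions hold. First, a general $L\in\operatorname{Pic}^{\vec d}C$ is globally generated and has $H^1(L)=0$, so that it defines $\varphi_L:C\to\mathbb P^1$. Second, the *scattering amplitude map*
$$\Lambda:\operatorname{Pic}^{\vec d}C\dashrightarrow M_{0,n},\qquad L\mapsto(\varphi_L(p_1),\dots,\varphi_L(p_n))$$
is dominant. His main theorem states that $\deg\Lambda=2^g$ for a general smooth pointed curve.

### Previous results

**Special curves.** Tevelev showed that every smooth curve is MHV with $\deg\Lambda\le 2^g$. He proved equality for hyperelliptic curves with no two marked points conjugate. Maximally degenerate MHV curves correspond to the hypertrees of Castravet and Tevelev, and have $\deg \Lambda=1$ [CT; Te, §9]. See [LPST] for recent work on that case. For other stable curves, [Te, §3] gives necessary conditions and results on curves separated by two nodes. It leaves the classification open, calling it "quite a delicate question".

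**General curves.** Later work counts maps of degree $d$ from a *general smooth* pointed curve to $\mathbb P^r$ that send the $p_i$ to general points.

- Cela, Pandharipande and Schmitt [CPS] treated $r=1$ for all $d$. See [CL] for further conditions and [CD, Da] for tropical versions.
- Farkas and Lian [FL] obtained $(r+1)^g$ for $d\ge rg+r$. This agrees with the virtual count [BDW, BP].
- Lian [Li] treated all $r$ and $d$; see also [LS]. For conditions $f(p_i)\in X_i$ with linear spaces $X_i$ of arbitrary dimensions, he expressed the count as an intersection number on the space of complete collineations. He evaluated it completely when $r=2$ or when all $X_i$ are points.

### New results

For $r\ge1$, consider the condition

$(*_r)$ *all $d_v\ge0$, and $d_Y>r\,g_Y$ for every connected subcurve $Y$ with $g_Y>0$.*

For an orientation of $G$, let $\operatorname{in}(v)$ be the indegree of $v$. A loop has two orientations.

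**Theorem A.** *Let $(C,p_1,\dots,p_n)$ be any stable curve with $n=g+3$, and let $d=g+1$. Then $(C,\vec d)$ is an MHV curve if and only if $(*_1)$ holds and*
$$n_Y\le 2d_Y+1-g_Y\quad\text{for every connected subcurve }Y.\tag{1}$$
*In that case*
$$\deg\Lambda=2^{\tilde g}\cdot\#\{\text{orientations of }G\text{ with }\operatorname{in}(v)=2d_v+1-g_v-n_v\text{ for all }v\}.$$

Thus the degree never depends on the moduli of the components or the positions of the special points. It equals $2^g$ for **every** irreducible stable curve, and in particular for every smooth pointed curve. It need not be a power of two. For two smooth rational components meeting in $g+1$ points it is $\binom{g+1}{2d_1+1-n_1}$.

We deduce Theorem A from the following.

**Theorem B.** *Let $(C,p_1,\dots,p_n)$ be any connected pointed nodal curve, and assume $(*_r)$. Let $X_1,\dots,X_n\subset\mathbb P^r$ be general linear subspaces of codimensions $1\le c_i\le r$, where*
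$$\sum c_i=\delta:=(r+1)d+r(1-g).\tag{2}$$
*Put $a_v=(r+1)d_v+r(1-g_v)-\sum_{p_i\in C_v}c_i$. Let $w$ be the number of ways to put nonnegative integer weights on the half-edges of $G$ so that the weights on each edge sum to $r$ and the weights at each vertex $v$ sum to $a_v$.*

*Then the scheme of maps $f:C\to\mathbb P^r$ of multidegree $\vec d$ with $f(p_i)\in X_i$ consists of exactly*
$$(r+1)^{\tilde g}\,w$$
*reduced points. All these maps satisfy $H^1(C,f^*\mathcal O(1))=0$.*

The $(r+1)^g$ theorem of Farkas and Lian is the case of a general smooth curve with all $c_i=r$. The inequality in $(*_r)$ cannot be made weak: for a general curve with $d=rg$ and point conditions, the count is $(r+1)^g-(d+1)$ [FL].

Section 5 gives three consequences. We determine when $\Lambda$ is birational. We describe all MHV multidegrees on a given curve, a question raised in [Te, §9]. We also show that all $(r+1)^g$ maps can be real.

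Our last theorem has no degree threshold. It extends Lian's evaluations to all $r$ and all linear conditions. Take variables $x_0,\dots,x_r$ and $y_0,\dots,y_r$. Let $e_k$ and $h_k$ denote the elementary and complete symmetric polynomials. Put
$$\gamma_c=\sum_{k=0}^{c}x_0\cdots x_{k-1}\,h_{c-k}(y_0,\dots,y_k),$$
$$P=\sum_{(\sigma,\tau)\in S_{r+1}\times S_{r+1}}\operatorname{sgn}(\sigma\tau)\;(\sigma,\tau)\cdot\frac{\gamma_{c_1}\cdots\gamma_{c_n}}{\prod_{j=1}^r(x_{j-1}+y_{j-1}-x_j-y_j)},$$
where $\sigma$ permutes the $x_j$ and $\tau$ permutes the $y_j$.

**Theorem C.** *Let $(C,p_1,\dots,p_n)$ be a general smooth pointed curve, and let $d\ge r$. Let $X_i\subset\mathbb P^r$ be general linear subspaces of codimensions $1\le c_i\le r$ satisfying (2). Then $P$ is a polynomial. The number of nondegenerate maps $f:C\to\mathbb P^r$ of degree $d$ with $f(p_i)\in X_i$ is the coefficient of $\prod_{j=0}^r x_j^{d-j}y_j^{r-j}$ in $e_r(x)^gP$.*

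This formula has signs. We do not obtain the positive tableau rule that [Li] anticipates.

### Methods and credit

The intersection number in Theorem B comes from a projective bundle over the Jacobian, as in [BDW]. Excluding base points by a dimension count follows [FL, LP]. Half-edge weights similar to ours give *upper bounds* for configuration counts in [Si, FNS].

For an arbitrary curve, the Brill–Noether theorem is unavailable. Propositions 2 and 3 replace it, and they are the main new steps. They start from the classical proof of Clifford's theorem; see [Ca, Ch] for other Clifford inequalities on nodal curves. Theorem C rests on Lian's reduction. Its new ingredient is the equivariant class computed in Lemma 7.

## 2. A Clifford bound

Let $D$ be a projective nodal curve, possibly disconnected. Let $N$ be a globally generated line bundle on $D$, and put
$$W=\operatorname{Hom}(N,\omega_D)=H^1(D,N)^\vee.$$
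For a subcurve $Y$, let $W_Y\subset W$ consist of the elements that vanish on all components outside $Y$. By duality,
$$W_Y=\operatorname{Hom}(N|_Y,\omega_D)=H^0(Y,\omega_Y\otimes N^{-1})=H^1(Y,N)^\vee.$$

Take the union of the components of $D$ on which some element of $W$ is not identically zero. We call its connected components the *blocks* of $N$. Blocks are disjoint, so $W=\bigoplus_S W_S$, with the sum over blocks. Put $k_S=\dim W_S>0$. Below, a product of two spaces of sections means the linear span of the products.

**Lemma 1.** *Let $S$ be a block.*

*(a) If $A\subset H^0(S,N)$ is a base point free subspace, then $\dim (AW_S)\ge\dim A+k_S-1$.*

*(b) We have $g_S>0$ and $k_S\le g_S-\frac12\deg N|_S$.*

*Proof.* A general $t\in W_S$, viewed as a section of $\omega_S\otimes N^{-1}$, has finitely many zeros. Choose $s\in A$ with finitely many zeros, none of them a zero of $t$. Then $\dim sW_S=k_S$ and $\dim tA=\dim A$.

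Suppose $st'=ts'$ with $t'\in W_S$ and $s'\in A$. Then $s'/s=t'/t$ is regular on the connected curve $S$, so it is constant. Hence $sW_S\cap tA=\mathbb C\,st$, which proves (a).

Taking $A=H^0(S,N)$ gives
$$h^0(S,N)+k_S-1\le h^0(\omega_S)=g_S.$$
Thus $g_S\ge k_S>0$. Substituting $h^0(S,N)=k_S+\deg N|_S+1-g_S$ gives (b). ∎

Write $T$ for the tangent bundle of $\mathbb P^r$.

**Proposition 2.** *Assume $(*_r)$. Let $D$ be the normalization of $C$ at some set of nodes. Let $f:D\to\mathbb P^r$ have multidegree $(d'_v)$ with all $d'_v\le d_v$, and put $b=\sum(d_v-d'_v)$. Then*
$$h^1(D,f^*T)\le\max(b-1,0).$$
*If $r\ge2$ and $b=0$, then also $H^1(D,f^*\mathcal O(1))=0$.*

*Proof.* Let $L=f^*\mathcal O(1)$. Put $N=L^2$ if $r=1$, and $N=L$ if $r\ge2$. We first claim that
$$h^1(f^*T)\le r\,h^1(N).$$
For $r=1$ we have $f^*T\cong N$. For $r\ge2$, choose coordinates so that the first coordinate of $f$ has finitely many zeros. The Euler sequence then gives a map $L^{\oplus r}\to f^*T$ whose cokernel has finite support. This map is surjective on $H^1$, which proves the claim.

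It remains to show that $r\,h^1(N)\le b-1$ whenever $H^1(N)\neq0$. Let $S$ be a block of $N$, and let $Y$ be its image in $C$. Put $d'_Y=\deg L|_S$. The curve $Y$ is connected, and $g_Y\ge g_S>0$. In both cases $\frac r2\deg N|_S\ge d'_Y$. Lemma 1(b) and $(*_r)$ give
$$r\,k_S\le r\,g_S-d'_Y\le d_Y-d'_Y-1.$$
There is at least one block, and different blocks involve different vertices of $G$. Summing over the blocks gives $r\,h^1(N)\le b-1$. ∎

## 3. The space of maps

Let $M$ be the scheme of maps $C\to\mathbb P^r$ of multidegree $\vec d$.

**Proposition 3.** *Assume $(*_r)$. Then $M$ is smooth of dimension $\delta$ at every point. The maps with $H^1(C,f^*\mathcal O(1))=0$ form a dense open subset.*

*Proof.* Proposition 2 with $D=C$ and $b=0$ gives $H^1(f^*T)=0$ for all $f\in M$. So $M$ is smooth of dimension $\chi(f^*T)=\delta$. The same proposition gives the second statement when $r\ge2$.

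Let $r=1$. For $f\in M$ put $L=f^*\mathcal O(1)$. For $Y$ a subcurve or the empty set, put $K_Y=I_Y\otimes L$, where $I_Y$ is the ideal sheaf of $Y$. The finitely many functions $f\mapsto h^0(K_Y)$ are locally constant on a dense open subset of $M$. Take $f=[s_0:s_1]$ in this subset. Put
$$V=\langle s_0,s_1\rangle,\qquad W=\operatorname{Hom}(L,\omega_C).$$
We assume $W\ne0$ and find a subcurve violating $(*_1)$.

*Step 1.* We show that
$$\rho(s)\in VW\qquad\text{for all }s\in H^0(K_Y),\ \rho\in\operatorname{Hom}(K_Y,\omega_C).\tag{3}$$

Let $\xi\in H^1(\mathcal O_C)$ annihilate $VW\subset H^0(\omega_C)$. Then $\xi s_0=\xi s_1=0$ in $H^1(L)$. So $s_0$ and $s_1$ extend to the first-order deformation $L_\xi$ of $L$, and they define a tangent vector to $M$ at $f$.

The sheaves $K_Y$ form a flat family over the reduced scheme $M$, with $h^0$ constant near $f$. By Grauert's theorem, $s$ extends over a neighbourhood of $f$. In particular it extends to a section of $I_Y\otimes L_\xi$. Hence $\xi s=0$ in $H^1(K_Y)$, so $\xi$ annihilates $\rho(s)$. Since $\xi\in(VW)^\perp$ was arbitrary, (3) follows.

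*Step 2.* For a subcurve $Y$, put
$$\alpha(Y)=\operatorname{rank}\big(H^0(C,L)\to H^0(Y,L)\big),\qquad \kappa(Y)=\sum_{S\subset Y}k_S.$$
The sum is over the blocks of $L$ contained in $Y$, so $\kappa(Y)\le h^1(Y,L)$. Call $Y$ *tight* if it is connected, contains a block, and satisfies $\alpha(Y)\le\kappa(Y)+1$.

Every block $S$ is tight. Indeed, (3) with $Y=\emptyset$ gives $H^0(L)W\subset VW$. Since the blocks are disjoint, $H^0(L)W_S\subset VW_S$. Lemma 1(a) then gives $\alpha(S)+k_S-1\le 2k_S$.

*Step 3.* Choose a maximal tight subcurve $Y$. Let $Z\not\subset Y$ be any irreducible component meeting $Y$. It has two properties.

(i) *$Z$ lies in no block.* Suppose that $Z$ lies in a block $S$. The restrictions of a section to $Y$ and to $S$ agree at a point of $Y\cap S$. This is a nontrivial linear condition, because $L$ is globally generated. Therefore
$$\alpha(Y\cup S)\le\alpha(Y)+\alpha(S)-1\le\kappa(Y)+k_S+1\le\kappa(Y\cup S)+1.$$
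So $Y\cup S$ is tight, contrary to maximality.

(ii) *Some $s\in H^0(K_Y)$ is not identically zero on $Z$.* Otherwise $\alpha(Y\cup Z)=\alpha(Y)$, and $Y\cup Z$ is tight.

*Step 4.* Let $\rho\in\operatorname{Hom}(K_Y,\omega_C)$, and take $Z$ and $s$ as in Step 3. By (3) and (i), $\rho(s)$ vanishes on $Z$. By (ii), $\rho$ vanishes at the generic point of $Z$. This holds for every such $Z$, and $\omega_C$ is torsion free. So $\rho$ vanishes on a neighbourhood of $Y$, and it extends by zero to a homomorphism $L\to\omega_C$.

Thus $\operatorname{Hom}(L,\omega_C)\to\operatorname{Hom}(K_Y,\omega_C)$ is surjective. By duality, $H^1(K_Y)\to H^1(L)$ is injective. So $H^0(C,L)\to H^0(Y,L)$ is surjective, and
$$d_Y+1-g_Y=\alpha(Y)-h^1(Y,L)\le\alpha(Y)-\kappa(Y)\le1.$$
But $Y$ contains a block, so $g_Y>0$ by Lemma 1(b). This contradicts $(*_1)$. ∎

## 4. Proof of Theorem B

Let $\Sigma\subset M$ be the scheme of maps with $f(p_i)\in X_i$. Apply Kleiman's transversality theorem [Kl] to the evaluation map $M\to(\mathbb P^r)^n$ and the group $\mathrm{PGL}_{r+1}^n$. By Proposition 3, $\Sigma$ is finite and reduced, and its points satisfy $H^1(f^*\mathcal O(1))=0$. It remains to count them.

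*Step 1: a compact parameter space.* For each $v$, let $\mathcal P_v$ be a Poincaré bundle on $C_v\times\operatorname{Pic}^{d_v}C_v$, normalized to be trivial over one point of $C_v$. Its restriction over any point of $C_v$ then has zero first Chern class in cohomology.

Fix $m>2g$. Choose a reduced divisor $A_v\subset C_v$ of degree $m$, away from the marked points and the preimages of nodes. The direct image $\mathcal E_v$ of $\mathcal P_v(A_v)$ on $\operatorname{Pic}^{d_v}C_v$ is a vector bundle of rank $d_v+m+1-g_v$. Its total Chern class is $e^{-\theta}$, where $\int\theta^{g_v}=g_v!$ [ACGH, Ch. VII].

Let $\mathbb P_v$ be the bundle of lines in $\mathcal E_v^{\oplus(r+1)}$, and put $\zeta_v=c_1(\mathcal O_{\mathbb P_v}(1))$. Then
$$\dim\mathbb P_v=(r+1)(m+d_v)+r(1-g_v),\qquad \int_{\mathbb P_v}\zeta_v^{\dim\mathbb P_v}=\int e^{(r+1)\theta}=(r+1)^{g_v}.\tag{4}$$
A point of $\mathbb P_v$ is a line bundle $L_v$ together with a nonzero tuple $s_v\in H^0(L_v(A_v))^{r+1}$, up to scalar.

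Put $Q=\prod_v\mathbb P_v\times(\mathbb P^r)^E$, and write $\eta_e$ for the coordinate in the factor indexed by $e$. A hat will denote the affine cone. Let $\mathcal Z\subset Q$ be defined by the following conditions:

1. $s_v$ vanishes on $A_v$, so that $s_v\in H^0(L_v)^{r+1}$.
2. $s_v(p_i)\in\hat X_i$ for each $p_i\in C_v$.
3. $s_v(u)\in\hat\eta_e$ for each preimage $u\in C_v$ of each node $e$.

Each condition is the vanishing of a section of a vector bundle. Let $H_e$ be the hyperplane class of the factor $e$. The respective top Chern classes are
$$\zeta_v^{(r+1)m},\qquad \zeta_v^{c_i},\qquad \sum_{j=0}^r\zeta_v^jH_e^{r-j}.$$
Let $\mathcal F$ be the direct sum of all these bundles. By (2), its rank is $\dim Q$.

For an edge $e$ with ends $v$ and $v'$, possibly equal, integrating its two classes over the factor $\mathbb P^r$ gives $\sum_{j=0}^r\zeta_v^j\zeta_{v'}^{r-j}$. By (4),
$$\int_Qc_{\rm top}(\mathcal F)=(r+1)^{\tilde g}\cdot\Big[\prod_v\zeta_v^{a_v}\Big]\prod_{e=vv'}\ \sum_{j=0}^r\zeta_v^j\zeta_{v'}^{r-j}=(r+1)^{\tilde g}\,w.\tag{5}$$
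Here the brackets denote the coefficient of a monomial in formal variables $\zeta_v$.

Consider the open subscheme of $\mathcal Z$ where no tuple $s_v\in H^0(L_v)^{r+1}$ has a base point. It parametrizes maps $C_v\to\mathbb P^r$ that satisfy the incidence conditions and agree at the two preimages of each node. The point $\eta_e$ is their common value. This description holds in families, so the open subscheme is isomorphic to $\Sigma$.

*Step 2: there are no base points.* Suppose that a point of $\mathcal Z$ has base divisors $B_v\subset C_v$ of total degree $b>0$. Let $I$ be the set of indices $i$ for which $p_i$ is a base point. Let $F$ be the set of nodes having a preimage that is a base point. Then
$$|I|+|F|\le b.$$

Let $D$ be the normalization of $C$ at $F$. Removing the base divisors gives a map $f:D\to\mathbb P^r$ of multidegree $d'_v=d_v-\deg B_v$. It satisfies $f(p_i)\in X_i$ for $i\notin I$.

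Let $M'$ be the scheme of all maps $D\to\mathbb P^r$ of this multidegree. We have $\chi(\mathcal O_D)=1-g+|F|$. By Proposition 2, the tangent space at any $f'\in M'$ has dimension
$$\begin{aligned}h^0(f'^*T)&\le(r+1)(d-b)+r(1-g+|F|)+b-1\\&=\delta-r(b-|F|)-1\\&\le\delta-r|I|-1\;<\;\sum_{i\notin I}c_i.\end{aligned}$$
By Kleiman's theorem, for general $X_i$ no point of $M'$ satisfies the conditions indexed by $i\notin I$. There are only finitely many choices of $I$, $F$ and $(d'_v)$. So for general $X_i$ no such point of $\mathcal Z$ exists.

Hence $\mathcal Z=\Sigma$ is finite and reduced, and (5) is its number of points. ∎

## 5. Proof of Theorem A, and consequences

*Proof of Theorem A.* We first check that an MHV curve satisfies $(*_1)$, as was observed in [Te, §3]. A general $L$ is globally generated with $H^1(L)=0$, and the same holds for its restriction to any connected subcurve $Y$. In particular all $d_v\ge0$. If $d_Y=0$, then $L|_Y$ is trivial, so $g_Y=h^1(L|_Y)=0$. If $d_Y>0$, then $d_Y+1-g_Y=h^0(L|_Y)\ge2$.

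Now assume $(*_1)$. The variety $\operatorname{Pic}^{\vec d}C$ is irreducible of dimension $g=\dim M_{0,n}$. Let $\mathcal U$ be its open subset of globally generated bundles with $H^1=0$. These bundles have $h^0=2$.

Take general points $q_1,\dots,q_n\in\mathbb P^1$. Since $n\ge3$, the assignment $f\mapsto f^*\mathcal O(1)$ is a bijection between the following two sets:

- maps $f$ of multidegree $\vec d$ with $f(p_i)=q_i$ and $H^1(f^*\mathcal O(1))=0$;
- bundles $L\in\mathcal U$ with $\Lambda(L)=[q_1,\dots,q_n]$.

By Theorem B with $r=1$, both sets have $2^{\tilde g}w$ elements. So $(C,\vec d)$ is MHV exactly when $w>0$, and then $\deg\Lambda=2^{\tilde g}w$. Direct each edge towards its half-edge of weight 1. This identifies $w$ with the number of orientations with indegrees $a_v=2d_v+1-g_v-n_v$.

Finally we use Hakimi's theorem [Ha], a form of Hall's marriage theorem. Given integers $a_v$ with $\sum a_v=|E|$, it says that an orientation with indegrees $a_v$ exists if and only if every vertex set $R$ satisfies $\sum_{v\in R}a_v\ge|E(R)|$. Here $E(R)$ is the set of edges with both ends in $R$. It suffices to check connected sets $R$. If $Y$ is the corresponding subcurve, then
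$$\sum_{v\in R}a_v-|E(R)|=2d_Y+1-g_Y-n_Y.\tag{6}$$
For $Y=C$ this is zero. Hence $w>0$ is equivalent to (1). ∎

**Corollary 4.** *For an MHV curve, $\Lambda$ is birational if and only if $\tilde g=0$ and one of the orientations in Theorem A has no directed cycle.*

*Proof.* Reversing a directed cycle preserves indegrees. Conversely, if two orientations have the same indegrees, the edges on which they differ form a union of directed cycles. ∎

For an orientation of $G$, let $\operatorname{in}(Y)$ be the number of edges entering the subcurve $Y$ from outside.

**Corollary 5.** *Let $C$ be a stable curve with $n=g+3$. Its MHV multidegrees are exactly the integer vectors*
$$d_v=\tfrac12\big(\operatorname{in}(v)+g_v+n_v-1\big)$$
*arising from orientations with $\operatorname{in}(Y)+n_Y\ge g_Y+2$ for every connected subcurve $Y$ of positive genus. The sum of $\deg\Lambda$ over all MHV multidegrees is at most $2^g$. It equals $2^g$ if $n_Y\ge g_Y+2$ for every such $Y$.*

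*Proof.* For any orientation, the displayed numbers sum to $g+1$. When they are integers, they are nonnegative. By (6), $2d_Y=\operatorname{in}(Y)+n_Y+g_Y-1$. So (1) holds, and the stated inequalities are equivalent to $(*_1)$. Theorem A gives the first claim.

Integrality prescribes the parity of each indegree, and the prescribed parities sum to $|E|$ modulo 2. Since $G$ is connected, the orientations with these parities form a torsor under $H_1(G,\mathbb Z/2)$. So there are $2^{g-\tilde g}$ of them. Each contributes $2^{\tilde g}$ to the sum if it satisfies the inequalities, and $0$ otherwise. ∎

Tevelev [Te, §8] studied totally real fibres of $\Lambda$ using M-curves. Theorem B produces totally real fibres for every $r$.

**Corollary 6.** *Suppose that $d>rg$ and $rn=\delta$. There exist a smooth real curve of genus $g$, real marked points $p_i$, and points $q_i\in\mathbb P^r(\mathbb R)$ with the following property. There are exactly $(r+1)^g$ complex maps of degree $d$ with $f(p_i)=q_i$, and all of them are real.*

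*Proof.* The hypotheses imply $r\mid d$, so $d\ge r(g+1)$ and $n-rg\ge r+2$. Start with a central $\mathbb P^1$ carrying $n-rg$ marked points. Take $g$ chains, each made of $r$ lines with one marked point on each line. Attach both ends of every chain to the central line. Choosing all special points real gives a real stable curve $C_0$.

On each chain choose $k\in\{0,\dots,r\}$. For $1\le j\le r$, give its $j$-th line degree $0$ if $j=k$, and degree $1$ otherwise. Put the remaining degree on the central line. This gives $(r+1)^g$ multidegrees. A connected subcurve $Y$ of positive genus contains the central line and $g_Y$ full chains. So $d_Y\ge d-r(g-g_Y)>rg_Y$, and $(*_r)$ holds.

We claim that $w=1$. Traverse a chain, and let $b_0,\dots,b_r\in\{0,\dots,r\}$ be the weights on the initial halves of its $r+1$ edges. The condition at the $j$-th line is $b_j=b_{j-1}+1$ for $j\ne k$, and $b_j=b_{j-1}-r$ for $j=k$. For each $k$ there is exactly one solution. The condition at the central vertex then follows from $\sum a_v=r|E|$.

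So for general real $q_i$, each of these multidegrees has a unique solution $f$, which must be real. Since this solution is reduced, $H^0(f^*T(-\sum p_i))=0$. The Euler characteristic is $\delta-rn=0$, so $H^1$ vanishes too. Thus the scheme of solutions is étale at $f$ over the deformations of $(C_0,p_i,q_i)$.

All $(r+1)^g$ real solutions therefore persist on a nearby real smoothing. Perturb the real points $q_i$ so that they are general for this smooth curve. By Theorem B there are no other solutions. ∎

## 6. Proof of Theorem C

Let $V$ have dimension $r+1$. Let
$$\pi:\operatorname{Coll}(V,\mathbb C^{d+1})\to\operatorname{Gr}(r+1,d+1)$$
be the space of complete collineations with its projection to the Grassmannian. Its fibre over a subspace $U$ is $\operatorname{Coll}(V,U)$, the wonderful compactification of $\mathrm{PGL}_{r+1}$.

For $1\le c\le r$, let $\operatorname{Inc}_c$ be the closure of the set of injective maps that send a fixed $c$-dimensional subspace of $V$ into a fixed hyperplane. Lian [Li, Theorem 1.7] proves that the number of maps in Theorem C equals
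$$\int_{\operatorname{Coll}(V,\mathbb C^{d+1})}\pi^*(\sigma_{1^r})^g\prod_{i=1}^n[\operatorname{Inc}_{c_i}].\tag{7}$$
Here $\sigma_{1^r}=c_r(\mathcal S^\vee)$, with $\mathcal S$ the tautological subbundle. We compute the pushforward of the product by equivariant localization on the fibre.

Fix $U$ of dimension $r+1$ and put $\mathcal X=\operatorname{Coll}(V,U)$. Choose bases. Let the diagonal torus of $\mathrm{GL}(U)\times\mathrm{GL}(V)$ act on $U$ with weights $-x_j$ and on $V$ with weights $y_j$.

We use the standard chart of the wonderful compactification [DP]. For $A$ lower unipotent and $B$ upper unipotent, the map
$$(A,t,B)\mapsto A\operatorname{diag}(1,\,t_1,\,t_1t_2,\,\dots,\,t_1\cdots t_r)\,B$$
extends from $t\in(\mathbb C^*)^r$ to an open embedding into $\mathcal X$ with $t\in\mathbb A^r$. The group $S_{r+1}\times S_{r+1}$ permutes the torus fixed points simply transitively, and $o=(1,0,1)$ is one of them. Reading off the weights of the entries of $A$, $B$ and $t$, the Euler class of the tangent space at $o$ is
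$$\Delta(x)\Delta(y)\prod_{j=1}^r(x_{j-1}+y_{j-1}-x_j-y_j),\qquad\Delta(x)=\prod_{i<j}(x_i-x_j).\tag{8}$$

Let $\mathcal I_c\subset\mathcal X\times U^\vee\times\operatorname{Hom}(\mathbb C^c,V)$ be the closure of
$$\{(\phi,m,\ell):\ \phi\text{ invertible},\ m\phi\ell=0\}.$$
This set is locally cut out by $c$ equations. Its part with $m\ne0$ is irreducible of codimension $c$, and the locus $m=0$ has codimension $r+1>c$. So $\mathcal I_c$ is irreducible of codimension $c$. It is invariant, and the last two factors are vector spaces. It therefore defines a class
$$[\mathcal I_c]\in H^{2c}_{\mathrm{GL}(U)\times\mathrm{GL}(V)}(\mathcal X).$$

**Lemma 7.** *The restriction of $[\mathcal I_c]$ to $o$ is $\gamma_c$.*

*Proof.* On the chart, make the torus-equivariant change of variables $m\mapsto mA$, $\ell\mapsto B\ell$. Write $m_j$ for the entries of $m$ and $\ell_j\in\mathbb C^c$ for the rows of $\ell$. They have weights $x_j$ and $y_j$. The variables $A$ and $B$ drop out, and $\mathcal I_c$ is given by the closure $J$ of
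$$\sum_{j=0}^r t_1\cdots t_j\,m_j\ell_j=0,\qquad t\in(\mathbb C^*)^r.\tag{9}$$

We compute the fibre of $J$ over $t=0$. For $0\le k\le c$, put
$$J_k=\{m_0=\dots=m_{k-1}=0,\ \ \ell_0\wedge\dots\wedge\ell_k=0\}.$$
These are distinct irreducible varieties of codimension $k+(c-k)=c$.

Wedge (9) with $\ell_0\wedge\dots\wedge\ell_{k-1}$, divide by $t_1\cdots t_k$, and set $t=0$. This shows that $m_k\,\ell_0\wedge\dots\wedge\ell_k=0$ on the fibre, for every $k$. Given a point of the fibre, take the least $k$ with $\ell_0\wedge\dots\wedge\ell_k=0$. Then $k\le c$, and the point lies in $J_k$. So the fibre is contained in $\bigcup J_k$.

Next consider the open set where $m_k\ne0$ and $\ell_0,\dots,\ell_{k-1}$ are linearly independent. It meets $J_k$. On this set, for $t\in(\mathbb C^*)^r$, equation (9) is equivalent to the existence of scalars $\beta_0,\dots,\beta_{k-1}$ with
$$\sum_{j\ge k}t_{k+1}\cdots t_j\,m_j\ell_j=\sum_{j<k}\beta_j\ell_j,\qquad m_j=-\beta_j\,t_{j+1}\cdots t_k\quad(j<k).$$
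These equations make sense for all $t\in\mathbb A^r$. The $\beta_j$ are uniquely determined, and the equations define a closed subvariety of the open set. It has coordinates $t$, $\beta$, $(m_j)_{j\ge k}$ and $(\ell_j)_{j\ne k}$, subject only to the open conditions above.

This subvariety is irreducible and smooth over $\mathbb A^r$, so it equals $J$ on the open set. Its fibre over $0$ is the open part of $J_k$. Hence $J$ meets $t=0$ properly, in the cycle $\sum_k[J_k]$. By the Porteous formula,
$$[J_k]=x_0\cdots x_{k-1}\,h_{c-k}(y_0,\dots,y_k).$$
Summing over $k$ gives $\gamma_c$. ∎

Put $\Gamma(x,y)=\int_{\mathcal X}\prod_i[\mathcal I_{c_i}]$. This is a polynomial, symmetric in $x$ and in $y$. The localization formula [AB], together with (8) and Lemma 7, gives
$$P=\Delta(x)\Delta(y)\,\Gamma(x,y).\tag{10}$$
In particular $P$ is a polynomial.

We now relate $\mathcal I_c$ to $\operatorname{Inc}_c$. Let $\mathrm{Fr}$ be the space of injections $\iota:U\to\mathbb C^{d+1}$. Then
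$$\operatorname{Coll}(V,\mathbb C^{d+1})=(\mathrm{Fr}\times\mathcal X)/\mathrm{GL}(U).$$
Fix a nonzero linear form $\mu$ on $\mathbb C^{d+1}$ and an injective $\ell:\mathbb C^c\to V$. Consider the $\mathrm{GL}(U)$-equivariant map
$$(\iota,\phi)\mapsto(\phi,\mu\iota,\ell).$$
It is smooth as a map to the slice $\mathcal X\times U^\vee\times\{\ell\}$.

The group $\mathrm{GL}(V)$ is transitive on injective maps $\ell$, so $\mathcal I_c$ is a locally trivial fibration over them. Its intersection with the slice is therefore reduced of codimension $c$, and invertible $\phi$ are dense in it. It follows that $\mathcal I_c$ pulls back, as a cycle, to the preimage of $\operatorname{Inc}_c$.

Forgetting the $\mathrm{GL}(V)$-action sets $y=0$. Thus
$$\pi_*\prod_i[\operatorname{Inc}_{c_i}]=\Gamma(x,0),$$
where the $x_j$ are now the Chern roots of $\mathcal S^\vee$. So (7) equals $\int_{\operatorname{Gr}}e_r(x)^g\,\Gamma(x,0)$.

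The integral of a symmetric polynomial $\Phi(x)$ over $\operatorname{Gr}(r+1,d+1)$ is the coefficient of $\prod_j x_j^{d-j}$ in $\Delta(x)\Phi(x)$. By (10), $\Delta(x)\Gamma(x,0)$ is the coefficient of $\prod_j y_j^{r-j}$ in $P$. This proves Theorem C. ∎

As a check, for $r=1$ the formula gives
$$\Gamma(x,0)=\frac{n(x_0^{n-1}+x_1^{n-1})}{(x_0-x_1)^2}-\frac{2(x_0^n-x_1^n)}{(x_0-x_1)^3}=\sum_{a+b=n-3}h_a(x)h_b(x).$$
This recovers the Schubert formula of [FL] for the degrees of [CPS].
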